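\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{oques}[theorem]{Open Question}

\def\qed{\hfill\ \rule{2mm}{2mm}}
\def\one{{\bf 1}}
\def\Pal{{\rm Pal}}
\def\sgn{{\rm sgn}}

\begin{document}

\title{Classification of the Tournaments and of the Binary Structures
in Which All Cards Are Isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite tournaments whose one-point-deleted subtournaments
are pairwise isomorphic, which solves a problem posed by Kotzig in 1973.
They are the lexicographic products $W[K]$ in which $W$ is vertex-transitive
and $K$ is a transitive tournament or a Paley tournament with one point
removed. We prove the same classification for digraphs and, more generally,
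for all finite binary structures. As a consequence, these structures are
reconstructible when they have at least four points.
\end{abstract}

\noindent
{\bf AMS subject classification (2020):} 05C20, 05C60, 05C50\\
{\bf Key words:} Tournament, isomorphic cards, pseudo-similar points,
monomorphic relation, Paley tournament, reconstruction

\section{Introduction}

A {\bf binary structure} $G$ is a finite nonempty set $V$ of points together
with a label $G(x,y)$ for each ordered pair of distinct points. Isomorphisms
are required to preserve labels. Graphs, digraphs and ordered sets are binary
structures, and so is any finite set that carries several irreflexive binary
relations. In a digraph, $x\to y$ means that there is an arc from $x$ to $y$.
An {\bf oriented graph} is a digraph with at most one arc between any two
points, and a {\bf tournament} has exactly one. The substructure induced on
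$X\subseteq V$ is denoted $G[X]$. The substructures
$G-v:=G[V\setminus\{v\}]$ are the {\bf cards} of $G$, and the multiset of
their isomorphism types is the {\bf deck}. We call $G$ a
{\bf Kotzig structure} iff all its cards are isomorphic.

A structure is {\bf vertex-transitive} iff its automorphism group is
transitive on the points. Such a structure is a Kotzig structure, and it is
well known that there are no other Kotzig graphs. Tournaments behave
differently. The {\bf transitive tournament} $TT_r$, that is, the strict
linear order on $r$ points, has isomorphic cards and no automorphism except
the identity. Thus any two of its points are {\bf pseudo-similar}: they have
isomorphic cards, but lie in different orbits. The following question from
1973 is Problem 43 in the list of unsolved problems of Bondy and Murty
\cite[p.~252]{BM}.

\begin{oques}
\label{kotzigprob}
{\bf Kotzig's Problem.}
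Which tournaments on $n$ points have the property that all their
subtournaments on $n-1$ points are isomorphic?
\end{oques}

Recall that, for a prime power $q\equiv 3\pmod 4$, the {\bf Paley tournament}
$\Pal_q$ is defined on the field with $q$ elements by $x\to y$ iff $y-x$ is a
nonzero square. We write $\Pal_q^-$ for $\Pal_q-0$. The
{\bf lexicographic product} $W[K]$ of binary structures $W$ and $K$ consists
of the pairs $(w,x)$ with $w$ in $W$ and $x$ in $K$. The label from $(w,x)$
to $(w',x')$ is $W(w,w')$ if $w\ne w'$, and it is $K(x,x')$ if $w=w'$.
Finally, a {\bf labelled copy} of a tournament is obtained by choosing two
labels $\alpha\ne\beta$ and, for each arc $x\to y$, giving the label $\alpha$
to $(x,y)$ and the label $\beta$ to $(y,x)$.

Our first theorem answers Open Question \ref{kotzigprob}. The second shows
that missing arcs, double arcs and further relations produce no new
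phenomena. In both, $W$ is allowed to be a single point.

\begin{theorem}
\label{tournthm}
All cards of a finite tournament are isomorphic iff the tournament is
isomorphic to $W[K]$, where $W$ is a vertex-transitive tournament and $K$ is
either $TT_r$ for some $r\ge 1$ or $\Pal_q^-$ for some prime power
$q\equiv 3\pmod 4$ with $q\ge 7$.
\end{theorem}

\begin{theorem}
\label{binarythm}
All cards of a binary structure are isomorphic iff the structure is
isomorphic to $W[K]$, where $W$ is a vertex-transitive binary structure and
$K$ is a labelled copy of one of the tournaments $TT_r$ and $\Pal_q^-$ from
Theorem \ref{tournthm}.
\end{theorem}

Theorem \ref{tournthm} completes the description of the
{\bf $k$-monomorphic} tournaments on $n$ points, those in which all $k$-point
subtournaments are isomorphic. For $3\le k\le n-3$ they are transitive, by a
lemma of Pouzet \cite{Pouzet}. For $k=n-2\ge 3$, Jean \cite{Jean} proved that
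they are transitive or arc-transitive, and the arc-transitive tournaments
were determined by Kantor \cite{Kantor} and Berggren \cite{Berggren}. For
$k=n-1$, the closest earlier work is that of Lin, Huang and Li \cite{LHL},
who determined the possible score sequences. The case $k=n-1$ is recorded as
open in \cite{ABS,BSTZ}, where spectral versions of monomorphy are studied.
Reference \cite{ABS} also credits partial progress to Issawi, whose work we
have not seen. We claim no novelty for the examples in Theorem
\ref{tournthm}, or for the tournament case of Lemma \ref{classes} on scores.
The new result is that the list of examples is complete.

The proof has parallels in Schr\"oder's work on ordered sets
\cite{Sch10,Sch25}. In \cite{Sch25}, cards are sorted by the rank of the
removed point. Isomorphic cards that belong to different ranks force an
order-autonomous subset, which is traversed by iterating a single isomorphism
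between two of its cards (see Section 3 of \cite{Sch25}). Here, cards are
sorted by scores, and we use an
iterated linear map, the Cayley transform of the skew adjacency matrix of a
card. In Section \ref{reinsertsec}, we show that this map carries each way of
reinserting the removed point to the next one. The autonomous subsets are
found in Section \ref{blocksec}, and their isomorphism types in Section
\ref{typesec}. Both theorems are proved in Section \ref{proofsec}, and
Section \ref{conclusionsec} contains consequences. The proofs of the two
theorems use only two outside results, which are stated in Section
\ref{regularsec}.

\section{Regular Digraphs}
\label{regularsec}

We regard graphs as symmetric digraphs. Two points are {\bf neighbors} iff
there is an arc between them. A digraph is {\bf regular} iff all its
in-degrees and out-degrees are equal to one number $k$. Whenever
$\varphi:G-u\to G-v$ is an isomorphism between cards, we also write $\varphi$
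for the permutation of $V$ obtained by setting $\varphi(u):=v$. The first
lemma is standard.

\begin{lem}
\label{regularlem}
The following hold.
\begin{enumerate}
\item
\label{regular1}
In a Kotzig graph or a Kotzig oriented graph, all points have the same number
of neighbors.
\item
\label{regular2}
If $E$ is a regular digraph, then every isomorphism $\varphi:E-u\to E-v$ is
an automorphism of $E$.
\end{enumerate}
\end{lem}

{\bf Proof.}
For part \ref{regular1}, note that all cards have the same number of arcs.
For part \ref{regular2}, let $k$ be the common degree. Then $y\to u$ iff $y$
has out-degree $k-1$ in $E-u$, and $u\to y$ iff $y$ has in-degree $k-1$ in
$E-u$. The same is true for $v$.
\qed

\begin{theorem}
\label{arctrans}
(See \cite{Berggren,Kantor}.)
A finite tournament with at least $3$ points whose automorphism group is
transitive on the arcs is isomorphic to a Paley tournament.
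\qed
\end{theorem}

\begin{theorem}
\label{leasteigen}
(See \cite{DC}, and also \cite{BCN}.)
If all eigenvalues of the adjacency matrix of a finite connected regular
graph are greater than $-2$, then the graph is complete or an odd cycle.
\qed
\end{theorem}

\section{Reinserting the Removed Point}
\label{reinsertsec}

In Sections \ref{reinsertsec}--\ref{typesec}, $D$ is a Kotzig oriented graph
on a set $V$ with at least two points. Vectors are real column vectors
indexed by points, and $f(x)$ is the entry of $f$ at $x$. We write $\one_X$
for the indicator vector of $X$, $e_x$ for $\one_{\{x\}}$, and $\one$ for an
all-ones vector. The {\bf skew matrix} $S$ of $D$ is given by $S_{xy}=1$ and
$S_{yx}=-1$ if $x\to y$, with all other entries equal to $0$. Recall that,
for any real skew-symmetric matrix $S$, both $I+S$ and $I-S$ are invertible.

The {\bf score} of $x$ is $(S\one)(x)$, its out-degree minus its in-degree.
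The points with a given score form a {\bf class}. We list the nonempty
classes as $V_1,\ldots,V_r$ in order of increasing score, and we set
$c_j:=\one_{V_j}$. Note that $r=1$ iff $D$ is regular. Reversing all arcs
produces the {\bf converse} of $D$. It is a Kotzig oriented graph with skew
matrix $S^T=-S$ and with the same classes in the opposite order. The
{\bf dual} of a statement is obtained by applying it to the converse.

\begin{lem}
\label{classes}
(For tournaments, compare \cite{LHL}.)
For all $j$, we have
\[
Sc_j=\sum_{i=1}^r\sgn(i-j)\,c_i .
\]
All classes have the same size, and the points of $V_i$ have score $2i-r-1$.
\end{lem}

{\bf Proof.}
By part \ref{regular1} of Lemma \ref{regularlem}, all scores have the same
parity. Let $t$ be the score of the points of $V_j$, and let $v\in V_i$. The
score of $y\ne v$ in $D-v$ is its score in $D$ minus $S_{yv}$. Hence the
number of points with score at least $t$ in $D-v$ is
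\[
|V_j\cup\cdots\cup V_r|-[i\ge j]-|\{y\in V_j:y\to v\}|,
\]
where a bracket is $1$ if the statement in it holds and $0$ otherwise. This
number does not depend on $v$. Together with the dual argument, we obtain
constants $a_j$ and $b_j$ such that, for all $i$ and all $v\in V_i$,
\[
|\{y\in V_j:y\to v\}|=a_j-[i\ge j],\qquad
|\{y\in V_j:v\to y\}|=b_j-[i\le j].
\]
When summed over $v\in V_j$, both left sides count the arcs inside $V_j$, so
$a_j=b_j$. Subtraction now gives $(Sc_j)(v)=\sgn(i-j)$. Because
$c_i^TSc_j=-c_j^TSc_i$, we have $|V_i|=|V_j|$. Summing over $j$ gives the
scores.
\qed

\vspace{.1in}

In particular, $S(c_j-c_{j+1})=c_j+c_{j+1}$ for $j<r$. We will use Lemma
\ref{classes} in the form
\begin{equation}
\label{ladder}
\begin{gathered}
(S+I)c_1=\one,\qquad (S-I)c_r=-\one,\\
(S+I)c_{j+1}=(S-I)c_j\quad(1\le j<r).
\end{gathered}
\end{equation}

\begin{define}
Let $v\in V$ and $1\le i\le r$. An {\bf $i$-extension} of $D-v$ is an
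oriented graph $D'$ on $V$ such that $D'-v=D-v$, such that $D'$ is isomorphic
to $D$, and such that $v$ is in the $i$th class of $D'$. If $S'$ is the skew
matrix of $D'$, then the vector $(S'_{vy})_{y\ne v}$ is the {\bf attachment}
of the extension.
\end{define}

An extension is determined by its attachment. The next lemma shows that the
attachments for $i=1,\ldots,r$ are consecutive iterates of one linear map.

\begin{lem}
\label{reinsert}
Let $v\in V$, let $B$ be the skew matrix of $D-v$, and let
$\Theta:=(B-I)(B+I)^{-1}$. For every $i\in\{1,\ldots,r\}$, the card $D-v$ has
exactly one $i$-extension. Its attachment is
\begin{equation}
\label{attachment}
s_i=\Theta^i(I-\Theta)^{-1}(I+\Theta^{-r})\one .
\end{equation}
\end{lem}

{\bf Proof.}
The matrices $\Theta$ and $I-\Theta=2(B+I)^{-1}$ are invertible. For
existence, choose $u\in V_i$ and an isomorphism $\varphi:D-u\to D-v$. The
image of $D$ under the permutation $\varphi$ is an $i$-extension of $D-v$.

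Now consider any $i$-extension, with skew matrix $S'$, attachment $s$, and
class vectors $c'_1,\ldots,c'_r$. A bar will denote restriction to
$V\setminus\{v\}$. We have $\overline{S'c'_j}=B\overline{c'_j}-[j=i]s$. For
$1\le j\le r$, let $p_j$ be the restriction of $(S'+I)c'_j$, and let
$p_{r+1}:=-\one$. The equations (\ref{ladder}) hold in the extension. Hence
$p_1=\one$ and, for $1\le j\le r$,
\[
p_j=(B+I)\overline{c'_j}-[j=i]s,\qquad
p_{j+1}=(B-I)\overline{c'_j}-[j=i]s .
\]
Elimination of $\overline{c'_j}$ yields
$p_{j+1}=\Theta p_j-[j=i](I-\Theta)s$. After $r$ steps, we arrive at
\[
-\one=\Theta^r\one-\Theta^{r-i}(I-\Theta)s ,
\]
which is equivalent to (\ref{attachment}).
\qed

\begin{cor}
\label{orbits}
Let $u\in V_i$ and $v\in V$. Every isomorphism $\varphi:D-u\to D-v$ is an
isomorphism from $D$ to the $i$-extension of $D-v$. If $v\in V_i$, then
$\varphi$ is an automorphism of $D$. In particular, the classes are the
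orbits of the automorphism group of $D$.
\end{cor}

{\bf Proof.}
The image of $D$ under $\varphi$ is an $i$-extension of $D-v$. If $v\in V_i$,
then so is $D$. Both claims now follow from uniqueness.
\qed

\vspace{.1in}

From here to the end of Section \ref{typesec}, we assume that $r\ge 2$.

\begin{define}
For $v\in V_i$ with $i<r$, we write $D^v$ for the $(i+1)$-extension of $D-v$.
With $B$ the skew matrix of any card, we set
\[
h:=\frac{\det(I+S)}{2\det(I+B)},\qquad M:=2h(I+S)^{-1},
\]
and we set $\mu_v:=Me_v$ and $\nu_v:=M^Te_v$ for all $v\in V$.
\end{define}

Because all cards are isomorphic, $h$ is well defined. By Cramer's rule, all
diagonal entries of $M$ are $1$. Passing to the converse preserves $h$ and
interchanges $\mu_v$ with $\nu_v$. By definition,
\begin{equation}
\label{munu}
(I+S)\mu_v=2he_v,\qquad (I-S)\nu_v=2he_v .
\end{equation}
Multiplying $(I+S)+(I-S)=2I$ by $M^T$ on the left and by $M$ on the right
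gives
\begin{equation}
\label{gram}
M^TM=h(M+M^T).
\end{equation}
The comparison of $D$ with $D^v$ shows that the columns of $M$ have a very
restricted form.

\begin{prop}
\label{columns}
The number $h$ is a positive integer. For $1\le i<r$, $v\in V_i$ and
$y\in V_{i+1}$, the following hold.
\begin{enumerate}
\item
\label{columns1}
There are $h$-element sets $P(v)\subseteq V_i$ and $Q(v)\subseteq V_{i+1}$
such that $\mu_v=\one_{P(v)}-\one_{Q(v)}$. We have $v\in P(v)$, $v\to w$ for
all $w\in P(v)\setminus\{v\}$, and $z\to v$ for all $z\in Q(v)$.
\item
\label{columns2}
$D^v$ arises from $D$ by reversal of the $2h-1$ arcs in part \ref{columns1}.
Its skew matrix is $S-2(e_v\mu_v^T-\mu_ve_v^T)$. Its $i$th and $(i+1)$st
class vectors are $c_i-\mu_v$ and $c_{i+1}+\mu_v$, and its other classes are
those of $D$.
\item
\label{columns3}
There are $h$-element sets $P^*(y)\subseteq V_{i+1}$ and
$Q^*(y)\subseteq V_i$ such that $y\in P^*(y)$ and
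$\nu_y=\one_{P^*(y)}-\one_{Q^*(y)}$. Moreover, $v\in Q^*(y)$ iff $y\in Q(v)$.
\item
\label{columns4}
Every point of $V_i$ lies in $P(w)$ for exactly $h$ points $w\in V_i$.
\end{enumerate}
\end{prop}

{\bf Proof.}
Let $B$, $\Theta$ and $s_1,\ldots,s_r$ be as in Lemma \ref{reinsert}. Then
$s_i$ is the attachment of $D$, and $s_{i+1}=\Theta s_i$ is the attachment of
$D^v$. By part \ref{regular1} of Lemma \ref{regularlem}, both vectors are
nonzero exactly at those points that have fewer neighbors in $D-v$ than the
common number of neighbors in $D$. Hence $g:=(s_i-s_{i+1})/2$ satisfies
$g(z)\in\{0,S_{vz}\}$ for all $z\ne v$, and $g(z)\ne 0$ iff there is an arc
between $v$ and $z$ that is reversed in $D^v$. Because
$(B+I)s_{i+1}=(B-I)s_i$, we have $(I+B)g=s_i$.

Extend $g$ to a vector $\mu$ on $V$ by setting $\mu(v):=1$. Outside $v$, the
vector $(I+S)\mu$ equals $(I+B)g-s_i=0$. Its entry at $v$ is
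$1+s_i^Tg=\mu^T\mu$. Thus $\mu$ is a multiple of $\mu_v$. Both have the entry
$1$ at $v$, so $\mu=\mu_v$ and $\mu^T\mu=2h$. Therefore $\mu_v$ has exactly
$2h$ nonzero entries, and each of them is $\pm 1$.

By (\ref{ladder}), we have $(I-S)(c_1+c_r)=2c_1$, as well as
$(I-S)(c_j-c_{j-1})=2c_j$ for $j>1$. Take inner products with $\mu_v$ and use
(\ref{munu}). Because $v\in V_i$ and $i<r$, we obtain $c_i^T\mu_v=h$ and
$c_{i+1}^T\mu_v=-h$. So $h$ is an integer, at least $h$ entries in $V_i$ are
$1$, and at least $h$ entries in $V_{i+1}$ are $-1$. These account for all
nonzero entries. The directions of the arcs follow from
$g(z)\in\{0,S_{vz}\}$. This proves part \ref{columns1} and the first two
statements of part \ref{columns2}. Because $\mu_v^T\one=0$, the score vector
of $D^v$ is $S\one+2\mu_v$, which gives the classes of $D^v$.

Part \ref{columns3} follows from the dual of part \ref{columns1} and from
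$\nu_y(v)=M_{yv}=\mu_v(y)$. Finally, (\ref{ladder}) gives
$(I+S)(c_i-c_{i+1})=2c_i$. Hence
$\sum_{w\in V_i}\mu_w=Mc_i=h(c_i-c_{i+1})$, which proves part
\ref{columns4}.
\qed

\section{Autonomous Subsets}
\label{blocksec}

Recall that a subset $K$ of a binary structure $G$ is {\bf autonomous} iff,
for each $z\notin K$, neither $G(z,x)$ nor $G(x,z)$ depends on the choice of
$x\in K$. In this section, we partition $D$ into autonomous subsets. We also
show that they stay autonomous in the presence of further relations.

\begin{define}
Join each $v\in V\setminus V_r$ by an edge to each point of $Q(v)$. The
components of the resulting graph are the {\bf blocks} of $D$.
\end{define}

By part \ref{columns3} of Proposition \ref{columns}, the converse of $D$ has
the same blocks, and every block meets every class. Isomorphisms map blocks
to blocks. So, by Corollary \ref{orbits}, the automorphisms of $D$ permute
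the blocks transitively.

\begin{lem}
\label{dichotomy}
We have $h=1$ or $r=2$.
\end{lem}

{\bf Proof.}
Let $r\ge 3$, let $v\in V_1$ and let $w\in Q(v)$. Part \ref{columns1} of
Proposition \ref{columns} applies to both $v$ and $w$. It gives $M_{vw}=0$,
$M_{wv}=-1$ and $\mu_v^T\mu_w=-|Q(v)\cap P(w)|$. By (\ref{gram}), we have
$|Q(v)\cap P(w)|=h$, that is, $P(w)=Q(v)$. If $w$ and $w'$ were distinct
points of $Q(v)$, we would obtain $w'\in P(w)$ and $w\in P(w')$, and hence
both $w\to w'$ and $w'\to w$. Thus $h=1$.
\qed

\begin{define}
Let $r=2$. Distinct points $v,w\in V_1$ are {\bf linked} iff $w\in P(v)$ or
$v\in P(w)$. The {\bf link graph} is the graph on $V_1$ whose edges are the
linked pairs.
\end{define}

\begin{lem}
\label{links}
Let $r=2$, and let $v,w\in V_1$ be distinct. Then
\[
\mu_v^T\mu_w=|P(v)\cap P(w)|+|Q(v)\cap Q(w)|
\]
equals $h$ if $v$ and $w$ are linked, and it equals $0$ otherwise. The points
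$v$ and $w$ are linked iff $Q(v)\cap Q(w)\ne\emptyset$. The link graph is
regular of degree $2h-2$, and its components are the sets $K\cap V_1$, where
$K$ is a block.
\end{lem}

{\bf Proof.}
Because $D$ is oriented, at most one of $w\in P(v)$ and $v\in P(w)$ holds.
The first claim therefore follows from (\ref{gram}), and the degree follows
from part \ref{columns4} of Proposition \ref{columns}. If $Q(v)$ meets
$Q(w)$, then the inner product is positive, so $v$ and $w$ are linked.
Conversely, if $w\in P(v)$, then $v\in P(v)\setminus P(w)$. Hence
$|P(v)\cap P(w)|<h$, and $Q(v)$ must meet $Q(w)$. The description of the
components is now immediate.
\qed

\begin{prop}
\label{span}
Let $K$ be a block. The vectors $\mu_v$ with $v\in K\setminus V_r$ and the
vectors $\nu_y$ with $y\in K\setminus V_1$ vanish outside $K$. Any vector
that is orthogonal to all of them is constant on $K$.
\end{prop}

{\bf Proof.}
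By Lemma \ref{dichotomy}, there are two cases.

{\em Case 1: $h=1$.}
If $Q(v)=\{y\}$, then $\mu_v=e_v-e_y=-\nu_y$. Both claims follow from the
definition of the blocks.

{\em Case 2: $r=2$.}
For $v\in K\cap V_1$, we have $Q(v)\subseteq K$ by definition and
$P(v)\subseteq K$ by Lemma \ref{links}. Together with the dual, this proves
the first claim.

Let $N$ be the space of vectors that are orthogonal to $\mu_v$ for all
$v\in V_1$ and to $\nu_y$ for all $y\in V_2$. By the first claim, $N$
contains the indicator vector of each block. We will show that these vectors
span $N$.

Let $f\in N$ and $b:=Mf$. Then $b$ vanishes on $V_2$, and $M^Tf$ vanishes on
$V_1$. By (\ref{gram}), we have $M^Tb=h(b+M^Tf)$. Evaluation at $v\in V_1$
gives $\sum_{w\in P(v)}b(w)=h\,b(v)$. With part \ref{columns4} of Proposition
\ref{columns}, we obtain
\[
\sum_{v\in V_1}\sum_{w\in P(v)}(b(v)-b(w))^2
=2h\sum_{v\in V_1}b(v)^2-2\sum_{v\in V_1}b(v)\sum_{w\in P(v)}b(w)=0 .
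\]
So $b$ is constant on each component of the link graph and zero on $V_2$.
Because $M$ is injective, the dimension of $N$ is at most the number of these
components, which is the number of blocks. Thus the indicator vectors of the
blocks span $N$.

Finally, suppose that $f$ is orthogonal to the vectors listed for $K$. The
vector that agrees with $f$ on $K$ and is zero elsewhere belongs to $N$.
Hence $f$ is constant on $K$.
\qed

\begin{cor}
\label{autonomous}
Every block is autonomous in $D$.
\end{cor}

{\bf Proof.}
Let $K$ be a block and let $z\notin K$. By (\ref{munu}), we have
$(S\mu_v)(z)=(S\nu_y)(z)=0$ for all the vectors in Proposition \ref{span}. So
row $z$ of $S$ is constant on $K$.
\qed

\begin{lem}
\label{otherrelations}
Let $E$ be a regular digraph on $V$. Suppose that, for all $u,v\in V$, some
isomorphism from $D-u$ to $D-v$ is also an isomorphism from $E-u$ to $E-v$.
Then every block of $D$ is autonomous in $E$.
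\end{lem}

{\bf Proof.}
Let $A$ be the adjacency matrix of $E$. By part \ref{regular2} of Lemma
\ref{regularlem}, each isomorphism in the hypothesis is an automorphism of
$E$. By Corollary \ref{orbits}, it is also an automorphism of $D$ when $u$
and $v$ are in the same class. Thus the common automorphisms of $D$ and $E$
act transitively on each class. Consequently, there are numbers $\gamma_{kj}$
such that
\begin{equation}
\label{equitable}
Ac_j=\sum_{k=1}^r\gamma_{kj}c_k\qquad(1\le j\le r).
\end{equation}

Now let $v\in V_i$ with $i<r$, and choose $u\in V_{i+1}$. By Corollary
\ref{orbits}, the hypothesis provides an automorphism of $E$ that is an
isomorphism from $D$ to $D^v$. Hence (\ref{equitable}) also holds, with the
same numbers $\gamma_{kj}$, for the class vectors of $D^v$. Subtract the two
equations for $j=i$. By part \ref{columns2} of Proposition \ref{columns}, the
result is
\[
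A\mu_v=(\gamma_{ii}-\gamma_{i+1,i})\mu_v .
\]
Dually, $A\nu_y$ is a multiple of $\nu_y$ for each $y\notin V_1$.

Let $K$ be a block and let $z\notin K$. By the above, row $z$ of $A$ is
orthogonal to all the vectors in Proposition \ref{span}, so it is constant on
$K$. The same argument for the converse of $E$ shows that column $z$ is
constant on $K$.
\qed

\section{The Isomorphism Type of a Block}
\label{typesec}

We now show that the blocks are transitive tournaments when $h=1$, and that
they are Paley tournaments with one point removed when $h\ge 2$.

\begin{lem}
\label{chainblocks}
If $h=1$ and $K$ is a block, then $D[K]$ is isomorphic to $TT_r$.
\end{lem}

{\bf Proof.}
All sets $Q(v)$ and $Q^*(y)$ are singletons. Hence $K=\{v_1,\ldots,v_r\}$,
where $v_i\in V_i$ and $\mu_{v_i}=e_{v_i}-e_{v_{i+1}}$ for $i<r$. We have
$v_{i+1}\to v_i$. By (\ref{munu}), $S_{zv_i}=S_{zv_{i+1}}$ for all
$z\notin\{v_i,v_{i+1}\}$. Thus, for $i<j$, we obtain
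$S_{v_jv_i}=S_{v_jv_{i+1}}=\cdots=S_{v_jv_{j-1}}=1$.
\qed

\begin{lem}
\label{complete}
If $h\ge 2$, then $r=2$ and every component of the link graph is a complete
graph with $2h-1$ points.
\end{lem}

{\bf Proof.}
By Lemma \ref{dichotomy}, we have $r=2$. Let $A$ be the adjacency matrix of a
component of the link graph. The vectors $\mu_v$ are linearly independent,
because they are columns of $M$. By Lemma \ref{links}, those that belong to
the component have the Gram matrix $h(2I+A)$. Hence all eigenvalues of $A$
are greater than $-2$. The component is regular of degree $2h-2$, so, by
Theorem \ref{leasteigen}, it is as claimed unless $h=2$ and it is a cycle of
length $\ell\ge 5$. To exclude such cycles, we need the following.

{\em Claim. If $v\in V_1$ and $y\in V_2\setminus Q(v)$, then
$t:=\mu_v^T\nu_y/h$ is an integer.}
Let $S'=S-2(e_v\mu_v^T-\mu_ve_v^T)$ be the skew matrix of $D^v$. We have
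$\nu_y(v)=0$, $\mu_v(v)=1$ and $\mu_v^T\mu_v=2h$. With (\ref{munu}), this
gives
\begin{align*}
(I-S')\nu_y&=2he_y+2hte_v,\\
(I-S')\mu_v&=(2\mu_v-2he_v)+4he_v-2\mu_v=2he_v .
\end{align*}
Thus $(I-S')(\nu_y-t\mu_v)=2he_y$, which means that $\nu_y-t\mu_v$ is the
vector $\nu_y$ of $D^v$. The oriented graph $D^v$ is isomorphic to $D$, and
$y$ is in its second class. So, by part \ref{columns3} of Proposition
\ref{columns}, this vector has integer entries. Its entry at $v$ is $-t$,
which proves the {\em Claim}.

Suppose, for a contradiction, that $h=2$ and that a component is a cycle of
length $\ell\ge 5$. By part \ref{columns4} of Proposition \ref{columns}, we
can enumerate it as $v_0,\ldots,v_{\ell-1}$ so that $P(v_j)=\{v_j,v_{j+1}\}$,
with indices modulo $\ell$. By Lemma \ref{links}, the sets $Q(v_{j-1})$ and
$Q(v_j)$ have exactly one common point $y_j$. Then
$Q^*(y_j)=\{v_{j-1},v_j\}$. Hence the $y_j$ are distinct and
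$Q(v_j)=\{y_j,y_{j+1}\}$.

Write $P^*(y_2)=\{y_2,z\}$. By the dual of Lemma \ref{links}, $Q^*(z)$ meets
$Q^*(y_2)=\{v_1,v_2\}$, so $z\in\{y_1,y_3\}$. If $z=y_3$, then
\[
\mu_{v_0}^T\nu_{y_2}
=-|P(v_0)\cap Q^*(y_2)|-|Q(v_0)\cap P^*(y_2)|=-1,
\]
which contradicts the {\em Claim}. If $z=y_1$, then $\nu_{y_2}=-\mu_{v_1}$,
and (\ref{munu}) gives
\[
2\mu_{v_1}=(I+S)\mu_{v_1}-(I-S)\nu_{y_2}=4e_{v_1}-4e_{y_2}.
\]
This contradicts $\mu_{v_1}(v_1)=1$.
\qed

\begin{lem}
\label{paleyblocks}
If $h\ge 2$ and $K$ is a block, then $q:=4h-1$ is a prime power and $D[K]$ is
isomorphic to $\Pal_q^-$.
\end{lem}

{\bf Proof.}
Let $K_1:=K\cap V_1$ and $K_2:=K\cap V_2$. By Lemma \ref{complete}, the set
$K_1$ has $2h-1$ points, any two of which are linked. So $D[K_1]$ is a
regular tournament in which the out-neighbors of $v$ are the points of
$P(v)\setminus\{v\}$. Dually, $D[K_2]$ is a regular tournament with $2h-1$
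points.

By parts \ref{columns3} and \ref{columns4} of Proposition \ref{columns}, we
have $\sum_{v\in K_1}\mu_v=h(\one_{K_1}-\one_{K_2})$. Summing (\ref{munu})
over $K_1$ therefore gives
\[
S(\one_{K_1}-\one_{K_2})=\one_{K_1}+\one_{K_2}.
\]
Hence $(S\one_{K_2})(v)=-1$ for $v\in K_1$, and $(S\one_{K_1})(y)=1$ for
$y\in K_2$. A point $v\in K_1$ has the $h$ points of $Q(v)$ among its
in-neighbors in $K_2$, so it has at least $h-1$ out-neighbors in $K_2$.
Because $|K_2|=2h-1$, its out-neighbors in $K_2$ are exactly the points of
$K_2\setminus Q(v)$. Thus $D[K]$ is a tournament in which the points of $K_1$
have score $-1$ and the points of $K_2$ have score $1$.

Add a new point $\infty$ to $D[K]$, with $v\to\infty$ for all $v\in K_1$ and
$\infty\to y$ for all $y\in K_2$. The result is a regular tournament $R$ with
$q$ points. By Theorem \ref{arctrans}, and because Paley tournaments are
vertex-transitive, it suffices to prove that the automorphism group of $R$ is
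transitive on the arcs.

{\em Claim. For each $v\in K_1$, the card $R-v$ is isomorphic to $R-\infty$.}
By part \ref{columns2} of Proposition \ref{columns}, in $D^v$ we have
$w\to v$ for all $w\in K_1\setminus\{v\}$ and $v\to y$ for all $y\in K_2$.
Renaming $v$ as $\infty$ therefore turns $D^v[K]$ into $R-v$.

Let $S'$ be the skew matrix of $D^v$, and let $w\in V_1\setminus K$. Then $w$
is in the first class of $D^v$. Because $\mu_w$ vanishes on $K$, we have
$S'\mu_w=S\mu_w$. So $\mu_w$, and with it $Q(w)$, is the same in $D^v$ as in
$D$. Consequently, each block of $D$ other than $K$ is contained in a block
of $D^v$. All blocks of $D$ and of $D^v$ have $4h-2$ points, so these
containments are equalities, and $K$ is a block of $D^v$, too. Finally, $D^v$
is isomorphic to $D$, and all blocks of $D$ induce isomorphic tournaments.
Hence $D^v[K]$ is isomorphic to $D[K]=R-\infty$, which proves the
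{\em Claim}.

By the {\em Claim} and part \ref{regular2} of Lemma \ref{regularlem}, each
$v\in K_1$ is mapped to $\infty$ by some automorphism of $R$. Each $y\in K_2$
satisfies $y\to v$ for some $v\in K_1$, and an automorphism that maps $v$ to
$\infty$ maps $y$ into $K_1$. Thus $R$ is vertex-transitive.

Now let $v,w\in K_1$. By Corollary \ref{orbits}, some automorphism of $D$
maps $v$ to $w$. It preserves $K$, $K_1$ and $K_2$, so it induces an
automorphism of $R$ that fixes $\infty$. Hence the stabilizer of $\infty$ is
transitive on the arcs that end in $\infty$. Together with
vertex-transitivity, this gives transitivity on all arcs.
\qed

\section{Proof of Theorems \ref{tournthm} and \ref{binarythm}}
\label{proofsec}

Let $G$ be a Kotzig structure with at least two points. The {\bf type} of an
ordered pair $(x,y)$ of distinct points is $(G(x,y),G(y,x))$. For
$\tau=(\alpha,\beta)$, let $\overline\tau:=(\beta,\alpha)$, and let $E_\tau$
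be the digraph on $V$ whose arcs are the pairs of type $\tau$. An isomorphism
between two cards of $G$ is an isomorphism between the corresponding cards of
every $E_\tau$. We call $\tau$ {\bf balanced} iff $E_\tau$ is regular.

By part \ref{regular1} of Lemma \ref{regularlem}, the graph
$E_\tau\cup E_{\overline\tau}$ is always regular. In particular, if $\tau$ is
not balanced, then $\tau\ne\overline\tau$, and $E_\tau$ is a Kotzig oriented
graph with at least two classes. Sections \ref{reinsertsec}--\ref{typesec}
then apply to $D=E_\tau$.

\begin{lem}
\label{onetype}
If $\tau$ is not balanced, then all types other than $\tau$ and
$\overline\tau$ are balanced.
\end{lem}

{\bf Proof.}
Suppose, for a contradiction, that $\sigma\notin\{\tau,\overline\tau\}$ is
not balanced. Let $x\in V$, let $K$ be the block of $E_\tau$ that contains
$x$, and let $L$ be the block of $E_\sigma$ that contains $x$. By Lemmas
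\ref{chainblocks} and \ref{paleyblocks}, all pairs in $K$ have type $\tau$ or
$\overline\tau$, and all pairs in $L$ have type $\sigma$ or
$\overline\sigma$. So $K\cap L=\{x\}$. Both blocks have at least two points,
so we can choose $y\in K\setminus L$ and $z\in L\setminus K$.

By Lemma \ref{otherrelations}, $K$ is autonomous in
$E_\sigma\cup E_{\overline\sigma}$. As $x$ and $z$ are neighbors in this
graph, so are $y$ and $z$. Thus $(y,z)$ has type $\sigma$ or
$\overline\sigma$. Interchanging the roles of $\tau$ and $\sigma$ shows that
$(y,z)$ has type $\tau$ or $\overline\tau$, a contradiction.
\qed

\vspace{.1in}

{\bf Proof of Theorem \ref{binarythm}.}
We first check that the listed structures are Kotzig structures. All cards of
$TT_r$ are isomorphic. Each card of $\Pal_q^-$ is obtained from $\Pal_q$ by
removing the two ends of an arc. The automorphisms $x\mapsto ax+b$, with $a$
a nonzero square, are transitive on the arcs, so these cards are isomorphic,
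too. Now let $(w,x)$ and $(w',x')$ be points of $W[K]$. Choose an
automorphism $\pi$ of $W$ with $\pi(w)=w'$ and an isomorphism
$\psi:K-x\to K-x'$. Map $(w,y)$ to $(w',\psi(y))$ for $y\ne x$, and map
$(u,y)$ to $(\pi(u),y)$ for $u\ne w$. This is an isomorphism between the two
cards.

Conversely, let $G$ be a Kotzig structure. We can assume that it has at least
two points.

{\em Case 1: All types are balanced.}
By part \ref{regular2} of Lemma \ref{regularlem}, each isomorphism between
cards of $G$ is an automorphism of every $E_\tau$, and hence of $G$. So $G$
is vertex-transitive, and we take $W=G$ and $K=TT_1$.

{\em Case 2: Some type $\tau$ is not balanced.}
Let $D:=E_\tau$. By Corollary \ref{autonomous}, the blocks of $D$ are
autonomous in $E_\tau$ and in $E_{\overline\tau}$. By Lemmas \ref{onetype}
and \ref{otherrelations}, they are autonomous in $E_\sigma$ for every other
type $\sigma$. Hence they are autonomous in $G$. By Lemmas \ref{chainblocks}
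and \ref{paleyblocks}, each block induces in $G$ the same labelled copy $K$
of $TT_r$ or of $\Pal_q^-$, where $q=4h-1\ge 7$ in the latter case. Let $W$
be the structure whose points are the blocks, the label from one block to
another being the common label between their points. Then $G$ is isomorphic
to $W[K]$.

Given two blocks, choose points $u$ and $v$ in them that lie in the first
class of $D$, and let $\varphi:G-u\to G-v$ be an isomorphism. By Corollary
\ref{orbits}, $\varphi$ is an automorphism of $D$. By part \ref{regular2} of
Lemma \ref{regularlem}, it is an automorphism of $E_\sigma$ for all balanced
$\sigma$. So $\varphi$ is an automorphism of $G$ that permutes the blocks and
maps the block of $u$ to the block of $v$. Therefore $W$ is
vertex-transitive.
\qed

\vspace{.1in}

{\bf Proof of Theorem \ref{tournthm}.}
The listed structures are tournaments, and by Theorem \ref{binarythm} they
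have isomorphic cards. For the converse, let $G$ be a Kotzig tournament, and
follow the preceding proof. In {\em Case 1}, $G$ is vertex-transitive. In
{\em Case 2}, we can choose $\tau$ so that $D=G$. Then $K$ is $TT_r$ or
$\Pal_q^-$. The structure $W$ is a tournament, because it is isomorphic to
the substructure obtained by choosing one point from each block.
\qed

\section{Conclusion}
\label{conclusionsec}

By Theorem \ref{binarythm}, a binary structure whose cards are all isomorphic
can fail to be vertex-transitive for only two reasons: a linear order or a
Paley tournament with a missing point. Each of the two can be singled out by
one further condition. Recall that a structure is {\bf rigid} iff it has only
the trivial automorphism, and that it is {\bf indecomposable} iff every
autonomous subset with at least two points is the whole set.

\begin{cor}
Let $G$ be a Kotzig structure with at least $3$ points.
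\begin{enumerate}
\item
If $G$ is rigid, then $G$ is a labelled copy of a transitive tournament.
\item
If $G$ is indecomposable and not vertex-transitive, then $G$ is a labelled
copy of $\Pal_q^-$ for some $q\ge 7$.
\end{enumerate}
\end{cor}

{\bf Proof.}
Write $G$ as $W[K]$ according to Theorem \ref{binarythm}. Automorphisms of
$W$ and of $K$ induce automorphisms of $G$. For $q\ge 7$, multiplication by a
square other than $0$ and $1$ is a nontrivial automorphism of $\Pal_q^-$.
This proves the first part. In the second part, $K$ has at least two points,
so $W$ is a single point. It remains to note that $TT_r$ is not
indecomposable for $r\ge 3$.
\qed

\vspace{.1in}

A structure is {\bf reconstructible} iff it is isomorphic to every structure
with the same deck. Stockmeyer \cite{Stock} constructed arbitrarily large
tournaments that are not reconstructible. The next result shows that such
examples must have at least two isomorphism types of cards. The bound $4$ is
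sharp, because $TT_3$ and the directed triangle have equal decks.

\begin{cor}
Kotzig structures with at least $4$ points are reconstructible.
\end{cor}

{\bf Proof.}
Let $G$ be a Kotzig structure with $n\ge 4$ points, and let $H$ have the same
deck. Then $H$ is a Kotzig structure. We use Kelly's counting argument
\cite{Kelly}: a $k$-point substructure lies in exactly $n-k$ cards. Hence $G$
and $H$ contain equally many copies of each structure with at most $3$
points. In particular, each $E_\tau$ has as many arcs for $G$ as for $H$.

For $\tau\ne\overline\tau$, these counts also determine the sum
$\sum_{x,y,z}S_{xy}S_{xz}$ of the squared scores of $E_\tau$. By Lemma
\ref{classes}, this sum is $n(r^2-1)/3$. So $E_\tau$ has the same number $r$
of classes for $G$ and for $H$, and the same types are balanced in both.

Choose points $u$ of $G$ and $v$ of $H$. If some type $\tau$ is not balanced,
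choose both points in the first class of $E_\tau$. Identify $G-u$ with $H-v$.
For each balanced type, the arcs at the removed point are determined by the
card and the common degree, as in the proof of Lemma \ref{regularlem}. By
Lemma \ref{onetype}, only $\tau$ and $\overline\tau$ can remain. Their arcs
at the removed point are given by (\ref{attachment}) with $i=1$, which
depends only on the card and on $r$. Thus $G$ is isomorphic to $H$.
\qed

\vspace{.1in}

Loops, or labels on single points, would not change these results. If all
cards are isomorphic, then counting labels shows that all points carry the
same one. In contrast, our argument depends on representing relations by
matrices, and it does not address structures with relations of arity $3$ or
more.

\end{document}
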